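\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{An asymmetric exclusion model with arbitrary overtaking\\
\Large an exact study}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider particles with random hopping rates on an open chain, and let neighbouring particles overtake each other at completely arbitrary rates. We prove that, with the boundary rates of Karimipour's solvable model, the limiting current and the whole phase diagram are the same for every overtaking rule. In particular, the high density phase disappears under the same condition even if overtaking is forbidden. General extraction rates and site impurities are also treated. For the solvable rule we derive the density profile of every species, including on the coexistence line.
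\end{abstract}

\section{Introduction}

The steady state of a driven diffusive system can change abruptly when only its boundaries are changed \cite{Krug}. The standard example is the totally asymmetric simple exclusion process on an open chain, which has a low density, a high density and a maximal current phase \cite{DEHP}. With one conserved quantity, such diagrams are explained by an extremal current principle \cite{PS}. With several species much less is known, because even the bulk steady states are usually out of reach.

A natural way to introduce species is to give each particle its own hopping rate. If particles cannot pass, the steady state on a ring is known, and platoons form behind the slowest particles \cite{Ev,KF}. Open versions of this model were simulated in \cite{BB}, and treated in \cite{Lo} with the help of results carried over from the ring.

Karimipour \cite{K} let a particle of velocity $v$ overtake one of velocity $v'<v$ at rate $v-v'$. With suitable boundary rates this process has a matrix product steady state. Khorrami and Karimipour \cite{KK} used it to compute the current and the densities averaged over the chain. They found that the high density phase is absent when a certain functional $l[\sigma]$ of the velocity distribution is non-negative. Tonddast Navaei, Karimipour and Ejtehadi \cite{TKE} confirmed this picture by simulation and studied a site impurity numerically. They asked how far overtaking affects the phase structure, linked the absence of jams to the possibility of passing, and noted that density profiles and impurities had resisted analysis. More recently, hydrodynamic selection rules have been proposed for open multi-species systems \cite{CZ}, and worked out for exchange processes with product invariant measures \cite{SZ}. In all these analyses of passing particles, the passing rates have to be specially tuned.

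In this paper we remove that restriction. The overtaking rate may depend on the two velocities, on the position, on the whole configuration and on the size of the system. It may also vanish. In this generality there is no known matrix product state or product measure, and the process need not be attractive. Nevertheless we determine the limiting current throughout the phase diagram, and find that \emph{it does not depend on the overtaking rule}. The transition between the low and high density phases is of first order for every rule. The main tool is an exact formula for the current, valid at every finite size and for arbitrary extraction rates and slow links.

The closest earlier result of this kind is due to Maga and T\'oth \cite{MT}. They showed that on a closed chain, started in reversed order, the law of the time needed to separate fast from slow particles does not depend on the overtaking rates within the two groups. Behind such statements lies the interchangeability of exponential queues \cite{We}, which was applied to a single impurity particle in \cite{CZ2}. That symmetry holds for our model on a half-line, and we use it for one upper bound. It does not survive the exit boundary, so the steady state of the open chain needs a different argument.

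\section{The model}

Each site $k=1,\dots,L$ is either empty, $\eta_k=0$, or carries a particle of velocity $\eta_k\in[v_1,V]$, with $v_1>0$. Time is continuous, and the elementary processes are the following.
\begin{itemize}
\item If site $1$ is empty, a particle is injected at rate $\alpha>0$. Its velocity is drawn independently from a probability measure $\nu$ on $[v_1,V]$, discrete or continuous, whose support contains $v_1$.
\item A particle of velocity $v$ at site $k<L$ hops to site $k+1$, if that site is empty, at rate $\lambda_kv$. Here $0<\lambda_k\le1$, and $\lambda_k=1$ when there is no impurity.
\item A particle of velocity $v$ at site $L$ is extracted at rate $b(v)$. The function $b$ is measurable, bounded, and bounded away from zero.
\item Two particles at sites $k$ and $k+1$ exchange places at rate $r_k(\eta)\ge0$.
\end{itemize}
We call the family $(r_k)$ the \emph{overtaking rule}. For each $L$ it is any family of bounded measurable functions, and no bound uniform in $L$ is assumed. Limits $L\to\infty$ are taken along an arbitrary sequence of rules. The letter $C$ denotes constants which depend neither on $L$ nor on the rule.

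From any configuration the chain empties within unit time with a probability bounded below. Hence there is a unique steady state, to which the process converges. We write $\av{\cdot}$ and $\mathrm{Prob}$ for averages and probabilities in it, and $\LL$ for the generator. The total current is
\begin{equation}
J_L=\av{I},\qquad I(\eta)=\alpha\one\{\eta_1=0\},
\end{equation}
and the current of particles with velocity in $\D v$ is $J_L\,\nu(\D v)$.

The model of \cite{K,KK,TKE}, with time measured so that the mean $\bar v$ of its velocity distribution $\sigma$ is $1$, is the special case
\begin{equation}\label{solv}
\nu(\D v)=v\,\sigma(\D v),\qquad r_k=(\eta_k-\eta_{k+1})_+,\qquad b(v)=v-\omega ,
\end{equation}
where $\omega=1-\beta<v_1$ and $\beta$ is the average extraction rate. For general $b$ we put
\begin{equation}
\omega_-=\inf_v\,(v-b(v)),\qquad \omega_+=\sup_v\,(v-b(v)).
\end{equation}
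Note that $\omega_-<v_1$ always.

As in \cite{KK}, the phase structure is encoded in the functions
\begin{equation}
g(z)=\frac1z+\int\frac{\nu(\D v)}{v-z},\qquad j(z)=\frac1{g(z)},\qquad 0<z<v_1 ,
\end{equation}
extended to $z=v_1$ by their limits. Since $g$ is strictly convex and diverges at $0$, the function $j$ increases strictly up to a point $z_*\in(0,v_1]$ and decreases strictly after it. The quantity $l[\sigma]$ of \cite{KK,TKE} is
\begin{equation}
l=-g'(v_1^-)=\frac1{v_1^2}-\int\frac{\nu(\D v)}{(v-v_1)^2}.
\end{equation}
Thus $z_*<v_1$ if $l<0$, while $z_*=v_1$ and $g(v_1)<\infty$ if $l\ge0$. Writing $\wedge$ and $\vee$ for minimum and maximum, we define for $\omega<v_1$
\begin{equation}
\JJ(\alpha,\omega)=\min\{\,j(\alpha\wedge z_*),\ j(\omega\vee z_*)\,\}.
\end{equation}
The $(\alpha,\omega)$ plane splits into four regions:
\begin{center}
\begin{tabular}{lll}
low density (LD) & $\alpha<z_*$, \ $j(\alpha)<j(\omega\vee z_*)$ & $\JJ=j(\alpha)$\\
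high density (HD) & $\omega>z_*$, \ $j(\omega)<j(\alpha\wedge z_*)$ & $\JJ=j(\omega)$\\
maximal current (MC) & $\alpha\ge z_*\ge\omega$ & $\JJ=j(z_*)$\\
coexistence line & $\alpha<z_*<\omega$, \ $j(\alpha)=j(\omega)$ & $\JJ=j(\omega)$
\end{tabular}
\end{center}
The HD region is empty exactly when $l\ge0$. For the rates (\ref{solv}), the limit of $J_L$ was found in \cite{KK} to be $\JJ(\alpha,\omega)$.

One more quantity will be needed. For $0<z<v_1$ let
\begin{equation}
Q_z(\eta)=\max_{0\le k\le L}\ \sum_{i=1}^k\Big(\frac{\one\{\eta_i\ne0\}}{\eta_i-z}-\frac{\one\{\eta_i=0\}}{z}\Big).
\end{equation}
This is the largest weighted excess of particles over empty sites on a stretch starting at the entrance, and it increases with $z$. It is of order $L$ when a macroscopic queue reaches back to the entrance.

\section{Exact solutions and asymptotic results}

We treat three problems:
\begin{description}
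\item[a)] the phase structure for an arbitrary overtaking rule;
\item[b)] the density profiles for the rates (\ref{solv});
\item[c)] a site impurity, again for an arbitrary rule.
\end{description}
We first derive the formula on which the analysis rests.

\subsection*{The method}

Let $\xi_1,\dots,\xi_L$ be independent exponential variables of mean one. The symbols $\P$ and $\E$ refer to these variables only, with $\eta$ held fixed. For $0<z<v_1$ define a walk by $S_z(0)=0$ and
\begin{equation}
S_z(k)-S_z(k-1)=\begin{cases}\xi_k/z,&\eta_k=0,\\ -\xi_k/(\eta_k-z),&\eta_k\ne0.\end{cases}
\end{equation}
These steps are the ones familiar from stationary last passage percolation \cite{BCS,Em}. Their mean is, up to sign, the function whose zeros are the Riemann variables in \cite{SZ}.

Let $X_z\in\{0,\dots,L\}$ be the almost surely unique position of the minimum of $S_z$, and put
\[
\delta_z=-S_z(X_z)\ge0,\qquad d_z(\eta)=\E\,\delta_z .
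\]
Since $Q_z=\max_k(-\E S_z(k))$, Doob's inequality gives
\begin{equation}\label{doob}
|d_z-Q_z|\le C\sqrt L .
\end{equation}
Finally, we attach a factor to each possible position of the minimum:
\begin{equation}
\mu_z(0)=\frac\alpha z,\qquad \mu_z(k)=\lambda_k\quad(0<k<L),\qquad \mu_z(L)=\frac{b(\eta_L)}{\eta_L-z}.
\end{equation}
If site $L$ is empty then $X_z\neq L$, and we set $\mu_z(L)=1$.

\begin{lemma}\label{id}
Overtaking does not change $d_z$, and
\begin{equation}\label{gen}
\LL d_z=g(z)\,I-\E\,\mu_z(X_z).
\end{equation}
Consequently, for every $L$, every overtaking rule and every $z\in(0,v_1)$,
\begin{equation}\label{cur}
J_L=j(z)\,\av{\E\,\mu_z(X_z)} .
\end{equation}
Each transition changes $d_z$ by at most $C$, and the sum over all transitions of the rate times the absolute change is at most $C$.
\end{lemma}

\begin{proof}
We drop the index $z$ from $S$ and $X$. We use repeatedly that, if $R$ is exponential with rate $c$ and $U\ge0$ is independent of $R$, then
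\begin{equation}\label{mem}
\E(R-U)_+=\P(R>U)/c .
\end{equation}
When sites $k$ and $k+1$ exchange their contents, we also exchange $\xi_k$ and $\xi_{k+1}$. This preserves the law of the $\xi$'s, and changes the walk only at $k$.

\emph{Overtaking.} If both sites are occupied, then $S(k)>S(k+1)$ before and after the exchange. The minimum is therefore unchanged.

\emph{Hopping.} Let $\eta_k=v$ and $\eta_{k+1}=0$. Put $A=\xi_k/(v-z)$, $B=\xi_{k+1}/z$ and $m=\min_{i\ne k}S(i)$. After the hop the walk has a local maximum at $k$, so its minimum is $m$. Before the hop,
\[
S(k)=S(k-1)\wedge S(k+1)-A\wedge B .
\]
The variable $A\wedge B$ is exponential with rate $(v-z)+z=v$, and is independent of $B-A$. The variable $U=S(k-1)\wedge S(k+1)-m\ge0$ depends on $A$ and $B$ only through $B-A$. By (\ref{mem}), the hop lowers $d_z$ by
\[
\E(m-S(k))_+=\E(A\wedge B-U)_+=\P(X=k)/v .
\]
Its contribution to $\LL d_z$ is thus $-\lambda_k\P(X=k)$. At a link where no hop is possible, $k$ is not a local minimum and $\P(X=k)=0$.

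\emph{Injection.} Let $\eta_1=0$ and $U=S(1)-\min_{i\ge1}S(i)$, which depends on neither $\eta_1$ nor $\xi_1$. Before the injection,
\[
\delta_z=U-\xi_1/z+(\xi_1/z-U)_+ ,
\]
and the event $\xi_1/z>U$ is the event $X=0$. After a particle of velocity $v$ has entered, $\delta_z=U+\xi_1/(v-z)$. So $d_z$ rises by
\[
\frac1{v-z}+\frac1z-\frac{\P(X=0)}z .
\]
Averaging over $\nu$ gives the contribution $g(z)I-(\alpha/z)\P(X=0)$. If site $1$ is occupied, both terms vanish.

\emph{Extraction.} Let $\eta_L=v$ and $U=S(L-1)-\min_{i<L}S(i)$. The extraction lowers $d_z$ by $\E(\xi_L/(v-z)-U)_+=\P(X=L)/(v-z)$. Its contribution is $-\mu_z(L)\P(X=L)$.

Adding the contributions gives (\ref{gen}), and the two bounds can be read off from the same expressions. Equation (\ref{cur}) follows from $\av{\LL d_z}=0$.
\end{proof}

Without impurities we can write
\begin{equation}\label{pq}
\E\,\mu_z(X_z)=1+\Big(\frac\alpha z-1\Big)p_z+q_z ,
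\end{equation}
where
\[
p_z=\P(X_z=0),\qquad q_z=(\mu_z(L)-1)\,\P(X_z=L).
\]
We have $q_z\ge0$ if $z\ge\omega_+$, and $q_z\le0$ if $z\le\omega_-$. In particular, if $b(v)=v-\alpha$, then $J_L=j(\alpha)$ exactly, for all $L$ and all rules.

In general we must find out where the minimum lies. To do so we compare two walks built from the same $\xi$'s.

\begin{lemma}\label{cmp}
Fix $0<z<z'<v_1$ and $0<\varepsilon\le1$, and let $\kappa=(z'-z)/V^2$.
\begin{enumerate}
\item[(i)] $X_z\le X_{z'}$ and $\delta_{z'}-\delta_z\ge\kappa\sum_{i\le X_z}\xi_i$. In particular $d_z\le d_{z'}$ and $p_z\ge p_{z'}$.
\item[(ii)] If $d_{z'}(\eta)\ge\varepsilon L$, then $p_{z'}\le C/L$. If $d_{z'}(\eta)-d_z(\eta)\le\kappa\varepsilon L/4$, then $\P(X_z\ge\varepsilon L)\le C/L$.
\item[(iii)] Let $\Phi$ be a fixed linear combination of $d_z$ and $d_{z'}$, and let $\theta:\mathbb R\to[0,1]$ have a Lipschitz constant of order $1/L$. Then $|\av{\theta(\Phi)\LL\Phi}|\le C/L$.
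\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $i$-th increment of $S_z-S_{z'}$ is at least $\kappa\xi_i$, whether site $i$ is empty or occupied. Adding the inequalities $S_z(X_z)\le S_z(X_{z'})$ and $S_{z'}(X_{z'})\le S_{z'}(X_z)$ shows that this strictly increasing function is not larger at $X_z$ than at $X_{z'}$. Hence $X_z\le X_{z'}$. The second claim follows from $\delta_{z'}\ge-S_{z'}(X_z)$.

(ii) Changing one $\xi_i$ by $h$ changes $\delta_z$ and $\delta_{z'}$ by at most $C|h|$. By the Efron--Stein inequality both have variance at most $CL$. Since $X_{z'}=0$ means $\delta_{z'}=0$, the first claim is Chebyshev's inequality. For the second, let $n=\lceil\varepsilon L\rceil$. We have $\sum_{i\le n}\xi_i\ge n/2$ except with probability at most $4/n$. Outside this exceptional event, $X_z\ge\varepsilon L$ forces $\delta_{z'}-\delta_z$ to exceed its mean by at least $\kappa\varepsilon L/4$. Chebyshev's inequality applies again.

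(iii) Let $\Theta'=\theta$. By Taylor's formula, $|\LL\Theta(\Phi)-\theta(\Phi)\LL\Phi|$ is at most $C/L$ times the sum over transitions of the rate times the squared change of $\Phi$. This sum is bounded by Lemma \ref{id}. Now use $\av{\LL\Theta(\Phi)}=0$.
\end{proof}

\subsection*{Results}
\subsection*{a) {\normalsize The phase structure for an arbitrary overtaking rule}}

The following is our main result.

\begin{theorem}\label{main}
Suppose that there is no impurity, and let the overtaking rule be arbitrary.
\begin{enumerate}
\item[(i)] If $b(v)=v-\omega$ with $\omega<v_1$, then
\[
\lim_{L\to\infty}J_L=\JJ(\alpha,\omega).
\]
Outside the MC region, $|J_L-\JJ(\alpha,\omega)|\le C/L$.
\item[(ii)] For general extraction rates, $\limsup J_L\le\JJ(\alpha,\omega_-)$. If $\omega_+<v_1$, then also $\liminf J_L\ge\JJ(\alpha,\omega_+)$.
\end{enumerate}
\end{theorem}

The proof needs three estimates. The first describes free flow. We allow impurities in it, for later use.

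\begin{lemma}\label{free}
Let $\lambda\le\lambda_k\le1$ for all $k$, and $\lambda_k=1$ for $k<\varepsilon L$, with $\lambda,\varepsilon\in(0,1]$ fixed. Suppose that some $z\in(\alpha,v_1)$ satisfies $z\ge\omega_+$ and $\lambda j(z)>j(\alpha)$. Then $|J_L-j(\alpha)|\le C/L$ and $\av{Q_z}/L\to0$.
\end{lemma}

\begin{proof}
Put $\gamma=\lambda j(z)-j(\alpha)>0$ and $\Phi=j(z)d_z-j(\alpha)d_\alpha$. The terms containing $I$ cancel in (\ref{gen}), so
\[
\LL\Phi=\E\big[\,j(\alpha)\mu_\alpha(X_\alpha)-j(z)\mu_z(X_z)\,\big].
\]
We claim that the bracket is at most $-\gamma$ whenever $X_z>0$. Recall that $\mu_z(L)\ge1$, because $z\ge\omega_+$. If $X_\alpha<L$, then $\mu_\alpha(X_\alpha)\le1$ and $\mu_z(X_z)\ge\lambda$, which gives the claim. If $X_\alpha=L$, then $X_z=L$ by Lemma \ref{cmp}(i). Since $\mu_\alpha(L)\le\mu_z(L)$, the bracket is then at most $j(\alpha)-j(z)\le-\gamma$. The bracket is bounded in all cases, so
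\[
\LL\Phi\le-\gamma+Cp_z .
\]

Fix $a>0$. Let $\theta$ be $0$ below $aL$, $1$ above $2aL$, and linear in between. Where $\theta(\Phi)>0$ we have $d_z\ge aL/j(z)$, and hence $p_z\le C/L$ by Lemma \ref{cmp}(ii). Lemma \ref{cmp}(iii) now gives $\gamma\av{\theta(\Phi)}\le C/L$. Since $\Phi\ge(j(z)-j(\alpha))d_z$ and $a$ is arbitrary,
\begin{equation}\label{small}
\mathrm{Prob}(d_z\ge a'L)\le C/L\qquad\text{for each fixed }a'>0 .
\end{equation}
Together with $d_z\le CL$ and (\ref{doob}), this proves $\av{Q_z}/L\to0$.

Next take $a'=\varepsilon(z-\alpha)/(4V^2)$ in (\ref{small}), and apply Lemma \ref{cmp}(ii) to the pair $\alpha<z$. We obtain $\av{\P(X_\alpha\ge\varepsilon L)}\le C/L$. The factor $\mu_\alpha(k)$ is bounded, and equals $1$ for $k<\varepsilon L$. So (\ref{cur}), with parameter $\alpha$, gives $|J_L-j(\alpha)|\le C/L$.
\end{proof}

The second estimate describes congested flow.

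\begin{lemma}\label{jam}
Suppose that there is no impurity. Let $0<z<z'<v_1$ satisfy $z\le\alpha$ and $g(z)\le g(z')$. Put $\Delta=d_{z'}-d_z$ and $\kappa=(z'-z)/V^2$. Then
\begin{equation}\label{jameq}
\Big(\frac\alpha z-\frac\alpha{z'}\Big)\av{p_{z'}}+\big(g(z')-g(z)\big)\av{I\,\one\{\Delta\le\kappa L/8\}}\le\av{(q_{z'})_+}+\frac CL .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{gen}) and (\ref{pq}),
\[
\LL\Delta=\big(g(z')-g(z)\big)I+\Big(\frac\alpha z-1\Big)p_z-\Big(\frac\alpha{z'}-1\Big)p_{z'}+q_z-q_{z'} .
\]
As $\alpha\ge z$ and $p_z\ge p_{z'}$, the two terms containing $p$ add up to at least $(\alpha/z-\alpha/z')p_{z'}$.

Let $\theta$ be $1$ below $\kappa L/8$, $0$ above $\kappa L/4$, and linear in between. By Lemma \ref{cmp}(ii), both $\theta(\Delta)|q_z|$ and $(1-\theta(\Delta))p_{z'}$ are at most $C/L$. For the second of these we used $d_{z'}\ge\Delta$. Multiply the displayed equation by $\theta(\Delta)$, take the average and apply Lemma \ref{cmp}(iii). This gives (\ref{jameq}).
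\end{proof}

The third estimate says that overtaking cannot raise the capacity of the entrance. It uses two known results.
\begin{description}
\item[Interchangeability \cite{We}.] Consider exponential servers in series, initially empty, with an arbitrary arrival process independent of the service times. The law of the departure process from the last server does not depend on the order of the servers.
\item[Last passage percolation \cite{SK}, {\cite[Theorem 2.1]{Em}}.] Draw $u_1,u_2,\dots$ independently from $\nu$. Given these, put independent exponential weights on the points of $\mathbb N^2$, with rate $u_i$ in row $i$. Let $G_n$ be the largest weight of an up-right path from $(1,1)$ to $(n,n)$. Then $G_n/n\to\inf_{0<z<v_1}g(z)=g(z_*)$ almost surely.
\end{description}

\begin{lemma}\label{cap}
Without impurities, and for any extraction rates and overtaking rule, $\limsup J_L\le j(\alpha\wedge z_*)$.
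\end{lemma}

\begin{proof}
Consider the process on the half-line $\{1,2,\dots\}$ with the same injection and hopping, but no overtaking and no exit. Call its generator $\mathcal H$. Let $N_t(\eta)$ be the expected number of injections in $[0,t]$, starting from a configuration $\eta$ with finitely many particles. Then $N_0=0$ and $\partial_tN_t=\mathcal HN_t+I$.

\emph{Step 1: $N_t$ is unchanged when two adjacent particles are exchanged.} Regard the two particles as servers in series, with the empty sites as customers. Customers reach the front particle in a way which does not depend on the two servers. Those already ahead of it at time $0$ count as arrivals at time $0$. There may be infinitely many of these, but the first $n$ departures involve only the first $n$ customers. The second queue is initially empty, because the particles are adjacent.

By interchangeability, the trajectory of the rear member of the pair has the same law in both orders. Everything behind the pair, including the injections, is determined by this trajectory and by independent clocks.

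\emph{Step 2: comparison with the open chain.} By Step 1, the overtaking terms of $\LL N_t$ vanish. So $(\LL-\mathcal H)N_t$ contains only the moves of the particle at site $L$. These change $N_t$ very little, as we now show.

Run two half-line processes which initially agree on $\{1,\dots,L-1\}$. Use common injection clocks and velocities, and common link clocks of rate $V$, thinned according to the velocity of the hopping particle. The leftmost disagreement can move left by one site only when the link to its left rings. The numbers of injections are equal until it reaches site $1$, and they never differ by more than the number of rings of the injection clock. Hence
\[
|(\LL-\mathcal H)N_t|\le C\alpha t\;\mathrm{Pr}\{\mathrm{Poisson}(Vt)\ge L-1\}.
\]
Since $\av{\LL N_t}=0$, we get $\partial_t\av{N_t}=J_L+o(1)$ as $L\to\infty$, uniformly for $t$ in a fixed interval $[0,T]$. Therefore $TJ_L=\av{N_T}+o(1)$.

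In the half-line process, let $t(i,k)$ be the time at which the $i$-th injected particle leaves site $k$, with $k=0$ standing for its injection. Then
\begin{equation}\label{rec}
t(i,k)=t(i,k-1)\vee t(i-1,k+1)+\tau(i,k),\qquad t(i,-1)=0 .
\end{equation}
Given the velocities, the $\tau(i,k)$ are independent exponential variables. Their rate is $\alpha$ for $k=0$, and the velocity of particle $i$ otherwise. The initial configuration enters only through the numbers $t(0,k)\ge0$, which vanish for the empty configuration $\emptyset$. Thus $N_T(\eta)\le N_T(\emptyset)$, and
\begin{equation}
\limsup_{L\to\infty}J_L\le J_{\rm in}:=\limsup_{T\to\infty}N_T(\emptyset)/T .
\end{equation}

\emph{Step 3: $J_{\rm in}\le j(z_*)$.} In the coordinates $(i,h)$ with $h=i+k$, equation (\ref{rec}) is the recursion of last passage percolation in the region $h\ge i$. Fix $n$ and consider the squares
\[
mn<i\le(m+1)n,\qquad (m+1)n<h\le(m+2)n,\qquad m=0,1,\dots
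\]
They lie in $h>i$ and occupy disjoint rows. Their corner-to-corner passage times are therefore independent copies of $G_n$. An up-right path can cross the first $M$ squares in turn and then go to $((M+1)n,(M+1)n)$. So the injection time of particle $(M+1)n$ is at least the sum of $M$ such copies.

By the elementary renewal theorem, $J_{\rm in}$ is at most $n$ divided by the mean of $G_n$. Let $n\to\infty$ and use Fatou's lemma to get $J_{\rm in}\le j(z_*)$.

\emph{Step 4: $J_{\rm in}\le j(\alpha)$ if $\alpha<z_*$.} Take a chain of $n$ sites with $b(v)=v$ and no overtaking. It obeys (\ref{rec}) with the constraint $t(i-1,n+1)$ omitted, so all its injections occur at least as early. Hence $J_{\rm in}$ is at most its stationary current. For this chain $\omega_+=0$. By Lemma \ref{free}, with $\lambda=1$ and $z=(\alpha+z_*)/2$, its current tends to $j(\alpha)$ as $n\to\infty$.
\end{proof}

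\begin{proof}[Proof of Theorem \ref{main}]
We begin with the lower bound in (ii), and distinguish the positions of the point $(\alpha,\omega_+)$.

In the LD region, apply Lemma \ref{free} with $\lambda=1$ and $z=\omega_+\vee\frac12(\alpha+z_*)$. This $z$ lies in $(\alpha,v_1)$ and satisfies $j(z)>j(\alpha)$. So $|J_L-j(\alpha)|\le C/L$.

In the MC region, (\ref{cur}) and (\ref{pq}) give $J_L\ge j(z)$ for every $z\in(0,v_1)$ with $\omega_+\le z\le\alpha$. Take $z=z_*$ if $z_*<v_1$, and let $z\uparrow v_1$ otherwise.

In the HD region and on the coexistence line, apply Lemma \ref{jam} with $z=\alpha\wedge z_*$ and $z'=\omega_+$. Here $q_{z'}\ge0$, so (\ref{jameq}) gives
\begin{align*}
J_L\,g(z')&=1+\Big(\frac\alpha{z'}-1\Big)\av{p_{z'}}+\av{q_{z'}}\\
&\ge1+\Big(\frac\alpha z-1\Big)\av{p_{z'}}-\frac CL\ \ge\ 1-\frac CL .
\end{align*}

We turn to the upper bound. If $(\alpha,\omega_-)$ lies in the LD or the MC region, the bound is Lemma \ref{cap}. Otherwise apply Lemma \ref{jam} with $z=\alpha\wedge z_*$ and $z'=\omega_-$. Now $q_{z'}\le0$, so $\av{p_{z'}}\le C/L$. Equations (\ref{cur}) and (\ref{pq}) then give $J_L\,g(\omega_-)\le1+C/L$.

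Part (i), with its error bound, is the case $\omega_-=\omega_+=\omega$ of these estimates.
\end{proof}

The current is continuous across the coexistence line. The next result shows that the state of the system is not, so the transition is of first order for every rule.

\begin{theorem}\label{order}
Suppose that there is no impurity and that $b(v)=v-\omega$ with $z_*<\omega<v_1$. For any overtaking rule, $\av{Q_\omega}/L\to0$ in the LD region, whereas in the HD region
\[
\liminf_{L\to\infty}\frac{\av{Q_\omega}}L\ge\frac{(\omega-z_*)\,j(\omega)}{8\alpha V^2}.
\]
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{free} with $z=\omega$. For the second, take $z=\alpha\wedge z_*$ and $z'=\omega$ in Lemma \ref{jam}. Then $q_{z'}=0$ and $g(z)<g(z')$, so $\av{I\,\one\{\Delta\le\kappa L/8\}}\le C/L$. Since $I\le\alpha$, it follows that
\[
\alpha\,\mathrm{Prob}(\Delta>\kappa L/8)\ge J_L-C/L .
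\]
Now use $d_\omega\ge\Delta\ge0$, $\kappa\ge(\omega-z_*)/V^2$, Theorem \ref{main} and (\ref{doob}).
\end{proof}

Theorem \ref{main}(ii) is sharp whenever $\omega_+<v_1$ and $(\alpha,\omega_+)$ lies in the LD or the MC region. The current then tends to $j(\alpha\wedge z_*)$, whatever the form of $b$. This includes a common extraction rate $b>V-v_1$ for all species, for which $\omega_+=V-b$.

If $l\ge0$, the limit is $j(\alpha\wedge v_1)$ for \emph{all} extraction rates with $\omega_+<v_1$. An example is the distribution $\sigma(\D v)\propto(v-\frac13)^2\,\D v$ on $[\frac13,1]$, simulated in \cite{TKE}. For it, the high density phase is just as absent when passing is forbidden as it is for the rates (\ref{solv}).

\subsection*{b) {\normalsize Density profiles for the solvable rule}}

We now take the rates (\ref{solv}), without impurities. For $0<z\le v_1$ with $g(z)<\infty$, define a probability measure on the states of one site by
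\begin{equation}
\rho^z(\{0\})=\frac{j(z)}z,\qquad \rho^z(\D v)=\frac{j(z)\,\nu(\D v)}{v-z}.
\end{equation}
Put $z_{\rm l}=\alpha\wedge z_*$ and $z_{\rm r}=\omega\vee z_*$. The densities averaged over the whole chain were found in \cite{KK} to have this form in each of the three phases. The next theorem resolves them in space, and includes the coexistence line.

\begin{theorem}\label{prof}
There is a random $K\in\{0,\dots,L\}$, defined jointly with the stationary configuration, such that for every bounded measurable $f$
\begin{equation}\label{two}
\frac1L\max_{k\le L}\Big|\sum_{i\le k}f(\eta_i)-(k\wedge K)\,\rho^{z_{\rm l}}(f)-(k-K)_+\,\rho^{z_{\rm r}}(f)\Big|\to0
\end{equation}
in probability. The ratio $K/L$ tends to $1$ in the LD region and to $0$ in the HD region. In the MC region $z_{\rm l}=z_{\rm r}=z_*$. On the coexistence line, $K/L$ converges in law to the uniform distribution on $[0,1]$.
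\end{theorem}

On the coexistence line all species therefore jump at one common shock. Their mean macroscopic profile at position $xL$ is the linear function $(1-x)\rho^\alpha+x\rho^\omega$.

\begin{proof}
We write the matrix product state of \cite{K} as an integral over walks, in the spirit of the single species representations of \cite{ED,BZ}. For $t_1,\dots,t_L>0$, let $H$ start at $H(0)=0$, and let its $i$-th step be $+t_i$ if $\eta_i=0$ and $-t_i$ otherwise. Let $K$ be the position of its maximum, which is unique for almost every $t$. Define
\begin{equation}\label{W}
W(\eta)=\int\exp\Big(-\sum_i\eta_it_i-\alpha H(K)+\omega\big(H(K)-H(L)\big)\Big)\,\D t_1\cdots\D t_L ,
\end{equation}
with $W=1$ for the empty word.

Both $H(K)$ and $H(K)-H(L)$ are non-negative. So for any $z\le\alpha$ and $z'\ge\omega$ the integrand is at most
\begin{equation}\label{dom}
\prod_{i\le K}\varphi_z(\eta_i,t_i)\prod_{i>K}\varphi_{z'}(\eta_i,t_i),
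\end{equation}
where $\varphi_z(0,t)=e^{-zt}$ and $\varphi_z(v,t)=e^{-(v-z)t}$. Equality holds if $z=\alpha$ and $z'=\omega$. Choosing $z,z'\in(0,v_1)$ shows that $W$ is bounded for each $L$.

Put $s(0)=-1$ and $s(v)=1$ for $v>0$. For neighbouring entries $a>a'$, the intermediate value of $H$ lies below at least one of its neighbours, and so does not affect the maximum. Integrating at fixed net increment of the two steps gives
\[
(a-a')\,W(\cdots aa'\cdots)=s(a)\,W(\cdots a'\cdots)-s(a')\,W(\cdots a\cdots).
\]
Integrating over $t_1$ or $t_L$ gives
\[
\alpha W(0\cdots)=W(\cdots),\qquad (v-\omega)\,W(\cdots v)=W(\cdots).
\]
These are the relations of \cite{K}, and they imply stationarity as follows. Let $m$ be the measure on one site which gives mass $1$ to the empty state and equals $\nu$ on the velocities. Let $\eta^{(k)}$ be $\eta$ with its $k$-th entry deleted. In the master equation for the density $W$ with respect to $m^{\otimes L}$, the link $(k,k+1)$ contributes
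\[
s(\eta_{k+1})W(\eta^{(k+1)})-s(\eta_k)W(\eta^{(k)}).
\]
The entrance contributes $s(\eta_1)W(\eta^{(1)})$ and the exit contributes $-s(\eta_L)W(\eta^{(L)})$. The total is zero.

The steady state is therefore $Z_L^{-1}W\,m^{\otimes L}$, where $Z_L$ is the normalization, and $J_L=Z_{L-1}/Z_L$. By Theorem \ref{main},
\begin{equation}\label{Z}
Z_L=\big(g(z_{\rm l})\vee g(z_{\rm r})\big)^L\,e^{o(L)} .
\end{equation}
The normalized integrand of (\ref{W}) defines the joint law of $\eta$ and $K$. The measure $\varphi_z\,\D m\,\D t$ has total mass $g(z)$, and its marginal on the site variable is $g(z)\rho^z$. So (\ref{dom}) implies, for any set $A$ of configurations,
\begin{equation}\label{bound}
\mathrm{Prob}(K=k,\ \eta\in A)\le\frac{g(z_{\rm l})^k\,g(z_{\rm r})^{L-k}}{Z_L}\;
\big[(\rho^{z_{\rm l}})^{\otimes k}\otimes(\rho^{z_{\rm r}})^{\otimes(L-k)}\big](A).
\end{equation}
By (\ref{Z}), the prefactor is at most $e^{o(L)}$, uniformly in $k$. Under the product measure, a fixed deviation in (\ref{two}) has exponentially small probability by Hoeffding's inequality. Summing over $k$ proves (\ref{two}). We have $g(z_{\rm l})>g(z_{\rm r})$ in the LD region and the reverse inequality in the HD region. So (\ref{Z}) and (\ref{bound}) also give the limits of $K/L$ in these regions.

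On the coexistence line $z_{\rm l}=\alpha$ and $z_{\rm r}=\omega$, so (\ref{dom}) is an equality. Also $g(\alpha)=g(\omega)$. Hence $\mathrm{Prob}(K=k)$ is proportional to $a_ka'_{L-k}$, with the following notation. Call the step of $H$ under the probability measure $j(z)\varphi_z\,\D m\,\D t$ a $z$-step. Then $a'_n$ is the probability that a walk of $\omega$-steps stays negative for $n$ steps. By reversing the order of the steps, $a_n$ is the probability that a walk of $\alpha$-steps stays positive for $n$ steps.

The mean of a $z$-step is $-j(z)g'(z)$, which is positive at $z=\alpha<z_*$ and negative at $z=\omega>z_*$. Both sequences therefore decrease to strictly positive limits, and $K/L$ is asymptotically uniform.
\end{proof}

\subsection*{c) {\normalsize A site impurity}}

The impurity of \cite{TKE} multiplies the rates on the two links next to one site by $\lambda<1$. Its effect on the overtaking rates can be absorbed into the rule. We allow any number of such impurities, provided they stay away from the entrance.

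\begin{theorem}\label{imp}
Let $\alpha<z_*$. Let $\lambda\le\lambda_k\le1$ for all $k$, and $\lambda_k=1$ for $k<\varepsilon L$, with $\lambda,\varepsilon\in(0,1]$ fixed. The overtaking rule is arbitrary.
\begin{enumerate}
\item[(i)] Suppose that $\omega_+\le z_*$, $\omega_+<v_1$ and $\lambda>j(\alpha)/j(z_*)$. Then $|J_L-j(\alpha)|\le C/L$, and $\av{Q_z}/L\to0$ for all $z>\alpha$ close enough to $\alpha$.
\item[(ii)] For any extraction rates and any $z\in(\alpha,v_1)$,
\[
\frac{\av{Q_z}}L\ge\frac{\varepsilon(z-\alpha)}{2V^2}\Big(1-\frac{J_L}{j(\alpha)}\Big)-o(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{free} with parameter $z_*$ if $z_*<v_1$, and with a parameter close enough to $v_1$ otherwise. Then use that $Q_z\ge0$ increases with $z$.

(ii) The factor $\mu_\alpha(k)$ is non-negative, and equals $1$ for $k<\varepsilon L$. So (\ref{cur}) gives
\[
\av{\P(X_\alpha\ge\varepsilon L)}\ge1-J_L/j(\alpha).
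\]
By Lemma \ref{cmp}(i), $X_\alpha\ge\varepsilon L$ implies $\delta_z\ge\varepsilon(z-\alpha)L/(2V^2)$, except on an event of probability at most $4/(\varepsilon L)$. Take averages and use (\ref{doob}).
\end{proof}

Weak impurities thus leave the low density current unchanged, and any loss of current comes with a macroscopic queue.

Such a loss does occur. Only hops change the number of particles on either side of a link, so $J_L\le V\min_k\lambda_k$. A single link with a fixed factor $\lambda_k<j(\alpha)/V$ therefore produces a queue under every rule. The same is true of an exit with $\sup b<j(\alpha)$, since $J_L\le\sup b$. No amount of overtaking prevents these jams, even when $l\ge0$.

\section{Conclusion}

We have studied the open exclusion process with random hopping rates and an arbitrary overtaking rule. Its current is given by the exact formula (\ref{cur}), in terms of the position of the minimum of an auxiliary walk. From this formula we showed that the phase diagram of \cite{KK,TKE}, with its first order line, holds for every rule. Whether the high density phase exists is decided by the distribution of velocities and by the extraction rates $v-\omega$, and overtaking plays no part in it. We also obtained bounds for general extraction rates, conditions under which an impurity does or does not create a queue, and the density profiles for the solvable rule.

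Three questions remain open. We have determined the densities only for the rates (\ref{solv}). When $v-b(v)$ is not constant and the exit limits the flow, we have only bounds on the current. Finally, we have not located the critical strength of an impurity. In particular, we do not know whether every impurity lowers the maximal current, as a slow bond does for a single species \cite{JL,BSS}.

\end{document}
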